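\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\head}[1]{\bigskip\textbf{#1}\quad}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\begin{center}
{\Large\bfseries A short proof of Nowak's mean-square bound\\[3pt]
for bodies of rotation with flat points}

\medskip
{\small\emph{Mathematics Subject Classification}: 11P21, 11K38, 52C07.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{1. Introduction.}
Consider a compact convex body $\B\subset\R^s$ with smooth boundary and with the origin in its interior. Write $A_\B(t)$ for the number of points of $\Z^s$ in $t\B$. The \emph{lattice discrepancy} is
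\[
P_\B(t):=A_\B(t)-\vol(\B)\,t^s. \tag{1.1}
\]
Its theory is described in E.~Kr\"atzel's book [10] and in the survey [8].

If the Gaussian curvature of $\partial\B$ has no zeros, the size of $P_\B$ is much better understood in mean-square than pointwise. The planar case was treated by W.G.~Nowak [14], and dimensions $s\ge4$ by W.~M\"uller [13]. For $s=3$, A.~Iosevich, E.~Sawyer and A.~Seeger [7] proved that
\[
\int_0^T P_\B(t)^2\dd t\ll T^3(\log T)^2. \tag{1.2}
\]
For the ball the true order is $T^3\log T$, by a theorem of V.~Jarn\'\i k [9].

\head{2. Earlier work on flat points and statement of the result.}
In $\R^3$, rotational symmetry about a coordinate axis leads to improved pointwise bounds; see F.~Chamizo [3] and F.~Chamizo and C.~Pastor [4]. Boundary points of curvature zero, in contrast, can make the discrepancy much larger. Their effect has been studied pointwise by E.~Kr\"atzel [11], M.~Peter [17] and J.~Guo [6], among others (see also [12], [16]), and on average over translations by L.~Brandolini et al.\ [1].

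Nowak [15] considered bodies of rotation which may be flat at their two poles. He showed that, once explicit terms coming from the poles are subtracted, (1.2) survives up to a factor $T^\ep$. This note gives a short, self-contained proof of his theorem.

\emph{Assumptions} (those of [15]). The function $\rho:[0,\pi]\to\R_{>0}$ is of class $C^4$, has $\rho'(0)=\rho'(\pi)=0$, and satisfies
\[
\rho\rho''-2\rho'^2-\rho^2\ne0\qquad\text{on } ]0,\pi[. \tag{2.1}
\]
It is analytic at $\pi$ and at $0$, where the expression in (2.1) has zeros of exact orders $N_1\ge0$ and $N_2\ge0$, respectively. From now on, $\B$ is the body whose boundary arises by rotating the arc $(\rho(\theta)\cos\theta,\rho(\theta)\sin\theta)$, $0\le\theta\le\pi$, about the $x$-axis. We put
\[
a_1:=-\rho(\pi),\qquad a_2:=\rho(0),\qquad \alpha_i:=\frac1{N_i+2}.
\]

\head{Theorem (Nowak [15]).}
{\itshape Under these assumptions,
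\[
\begin{aligned}
A_\B(t)=\vol(\B)\,t^3&+\sum_{j=2}^{N_1+1}d^*_{1,j}\,\F(-a_1t,j\alpha_1)\,t^{2-j\alpha_1}\\
&-\sum_{j=2}^{N_2+1}d^*_{2,j}\,\F(a_2t,j\alpha_2)\,t^{2-j\alpha_2}+\Delta_\B(t),
\end{aligned}
\]
where
\[
\F(\xi,\eta):=(2\pi)^{-\eta}\,\Gamma(\eta)\sum_{k=1}^\infty k^{-1-\eta}\sin\left(2\pi k\xi-\tfrac12\pi\eta\right)
\]
and, for every $\ep>0$,
\[
\int_0^T\Delta_\B(t)^2\dd t\ll T^{3+\ep}\qquad(T\ge2).
\]
The $d^*_{i,j}$ are the computable coefficients in $(3.2)$ below, and $d^*_{1,2}>0>d^*_{2,2}$.}

\head{Remarks.}
1. The statement in the arXiv version of [15] has $(2\pi)^{\eta}$ and $d^*_{i,1}$ where we have $(2\pi)^{-\eta}$ and $d^*_{i,2}$. These are misprints, as Sections 3 and 4 of that paper show.

2. The only earlier proof we know of is the original one. It quotes the truncated Hardy identity, dissects the axis dyadically towards the poles, and applies van der Corput's transformation, with sharp error terms, on each piece. Near coincidences among the resulting frequencies $H_{k,n}$ are then counted by means of the polar body, as in [7]. This requires an analysis of that body at its singular points and two further lattice point asymptotics.

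In the proof below nothing has to be counted. We fix the axial frequency $k$. The mere definition of $H_{k,n}$ as a maximum then gives a lower bound for the gaps between these frequencies. The bound degenerates near the poles, but only by a factor which also occurs in the amplitudes, and the two cancel (Lemma 3). The sum over $k$ costs a logarithm. Moreover, since an upper bound for the amplitudes is enough, one integration by parts (Lemma 2) replaces both the stationary phase analysis and the dissection. Beyond elementary Fourier analysis, we use only the leading term of the Bessel function $J_1$ and the divisor bound for sums of two squares.

3. From [15] we keep the plan of cutting $t\B$ into discs, expanding the discrepancy of each disc, and transforming the sum along the axis. Section 4 is a condensed form of the calculation made there. The smoothing in Lemma 1 is standard (cf.\ [7]), and so is the use of the distance from a tangent as variable of integration (cf.\ [2]). Summing over $n$ with the axial frequency fixed occurs in the pointwise estimates of [3], [4]. The squaring out in Lemma 3 follows H.~Cram\'er's treatment of the circle problem [5].

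\head{3. Auxiliary results.}
We write $e(z):=e^{2\pi\mathrm iz}$ and $r(n):=\#\{\ell\in\Z^2:|\ell|^2=n\}$, and recall that $r(n)\ll n^\ep$ and $\sum_{n\le X}r(n)\ll X$ for $n,X\ge1$. Throughout, $T\ge2$, $\ep>0$ is small, and $\|\cdot\|$ is the norm of $L^2[T,2T]$ in the variable $t$. Implied constants depend at most on $\B$ and $\ep$.

The tangent of the generating arc has direction angle $\theta+\frac\pi2-\arctan(\rho'/\rho)$. This runs from $\frac\pi2$ to $\frac{3\pi}2$, and by (2.1) its derivative has no zero on $]0,\pi[$. So the arc is the graph $y=f(x)$ of a function on $[a_1,a_2]$ with $f(a_1)=f(a_2)=0$, and with $f>0>f''$ in between. We set $f:=0$ outside $[a_1,a_2]$.

Near the pole $(a_i,0)$, the quantity $|x-a_i|$ is an analytic function of $y$ with a zero of exact order $N_i+2$. Taking the $(N_i+2)$-th root and inverting, we obtain convergent expansions
\[
f(x)=\sum_{j\ge1}d_{i,j}\,|x-a_i|^{j\alpha_i},\qquad d_{i,1}>0, \tag{3.1}
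\]
\[
(f^2)'(x)=\sum_{j\ge2}d^*_{i,j}\,|x-a_i|^{j\alpha_i-1},\qquad d^*_{i,2}=(-1)^{i+1}\,2\alpha_i\,d_{i,1}^2, \tag{3.2}
\]
for $x\in\,]a_1,a_2[$ close to $a_i$. Their coefficients are found recursively from the Taylor series of $\rho$. Put $\delta(x):=\min(x-a_1,a_2-x)$. Then
\[
1+|f'|\ll\frac f\delta,\qquad -f''\asymp\frac f{\delta^2}\qquad\text{on } ]a_1,a_2[. \tag{3.3}
\]
This follows from (3.1) near the endpoints and from compactness elsewhere. We also see from (3.1) that $f'$ takes all real values, and that $f$ is H\"older continuous on $\R$ with exponent $\alpha:=\min(\alpha_1,\alpha_2)$.

The first lemma is a smoothed Hardy identity for the discrepancy of a disc,
\[
D(R):=\#\{\ell\in\Z^2:|\ell|\le R\}-\pi R^2.
\]

\head{Lemma 1.}
{\itshape Let $1\le Y\le T$. There are complex numbers $c_n$, independent of $R$, with $|c_n|\le r(n)\,n^{-3/4}$, such that for $0\le R\le2T\max f$,
\[
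D(R)=\sqrt R\ \operatorname{Re}\sum_{1\le n\le Y^2}c_n\,e(R\sqrt n)+O\left(T^{1+\ep}/Y\right).
\]}

\textbf{Proof.}
Fix a smooth radial function $\omega$ on $\R^2$, supported in the unit disc, with $0\le\omega\le1=\omega(0)$. Its Fourier transform $\varphi$ decreases rapidly and has integral $1$. Let $Z(v)$ be the number of lattice points in the closed disc of radius $R$ about $v$. The Fourier coefficients of this periodic function are values of the Fourier transform of the disc, so Parseval's formula gives
\[
\int_{\R^2}Z(v/Y)\,\varphi(v)\dd v=\pi R^2+\sum_{0\ne\ell\in\Z^2}\omega(\ell/Y)\,\frac R{|\ell|}\,J_1(2\pi R|\ell|).
\]
For all $z>0$ we have $J_1(z)=\sqrt{2/(\pi z)}\,\cos(z-\frac34\pi)+O(1/z)$; see [18, \S7.21] for $z\ge1$, the case $z<1$ being trivial. Hence the sum over $\ell$ equals the asserted main term, with
\[
c_n=\pi^{-1}e(-\tfrac38)\,\omega(\sqrt n/Y,0)\,r(n)\,n^{-3/4},
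\]
up to an error $\ll\sum_{1\le n\le Y^2}r(n)/n\ll\log T$. On the left-hand side we use
\[
|Z(v/Y)-Z(0)|\le\sum_{n\ge0:\ |\sqrt n-R|\le|v|/Y}r(n). \tag{3.4}
\]
This sum has $O((1+|v|)^2\,T/Y)$ terms, each of size $O((1+|v|)\,T^\ep)$. So the integral is $Z(0)+O(T^{1+\ep}/Y)$. \eop

\medskip
For integers $k$ and $n\ge1$, define
\[
H_{k,n}:=\max_{a_1\le x\le a_2}\left(\sqrt n\,f(x)-kx\right),\qquad
I_{k,n}(t):=t\int_{a_1}^{a_2}\sqrt{f(x)}\ e\left(t(\sqrt n\,f(x)-kx)\right)\dd x.
\]
The maximum is attained at the interior point $x_{k,n}$ where $\sqrt n\,f'=k$. Let $y_{k,n}:=f(x_{k,n})$, so that $0<y_{k,n}\ll1$.

\head{Lemma 2.}
{\itshape There are piecewise continuous functions $b_{k,n}(s)$, independent of $t$, such that for $t>0$,
\[
I_{k,n}(t)=e(tH_{k,n})\int_0^\infty b_{k,n}(s)\,\frac{e(-ts)-1}{s^{3/2}}\dd s+O\left(\frac1{1+|k|}\right),
\qquad b_{k,n}(s)\ll\frac{n^{1/4}\,y_{k,n}}{1+|k|}.
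\]}

\textbf{Proof.}
Write $x_0,y,H$ for $x_{k,n},y_{k,n},H_{k,n}$, and put $\lambda:=\delta(x_0)$, $M:=\sqrt n\,y/\lambda^2$. By (3.3),
\[
M\lambda\gg\sqrt n\,\left(1+|f'(x_0)|\right)\ge1+|k|. \tag{3.5}
\]
The function $p(x):=H-\sqrt n\,f(x)+kx$ is convex and has a double zero at $x_0$. With $W:=\sqrt f/p'$, an integration by parts on either side of $x_0$ gives
\[
I_{k,n}(t)=\frac{e(tH)}{2\pi\mathrm i}\int_{a_1}^{a_2}W'(x)\,\bigl(e(-tp(x))-1\bigr)\dd x. \tag{3.6}
\]
There are no boundary terms, because $W\to0$ at $a_1,a_2$ and $p/p'\to0$ at $x_0$.

Let $u:=|x-x_0|$, and let $J$ be the interval $u\le\lambda/2$. On $J$ we have $\delta\asymp\lambda$. So (3.3) gives first $(\log f)'\ll1/\lambda$, and then
\[
f\asymp y,\qquad f'\ll y/\lambda,\qquad p''\asymp M,\qquad|p'|\asymp Mu,\qquad p\asymp Mu^2\qquad\text{on } J. \tag{3.7}
\]

On each of the two intervals outside $J$, the function $1/p'$ is monotone and $\ll1/(M\lambda)$. The function $\sqrt f$ is bounded and unimodal. Hence $\int|W'|\dd x\ll1/(M\lambda)$ over these intervals. By (3.5), their contribution to (3.6) fits into the $O$-term.

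On $J$, by (3.7),
\[
\left|\frac{W'}{p'}\right|\le\frac{|f'|}{2\sqrt f\,p'^2}+\frac{\sqrt f\,p''}{|p'|^3}
\ll\frac{\sqrt y}{M^2u^3}\asymp\sqrt{\frac yM}\ p^{-3/2}=\frac{n^{1/4}\,y}{M\lambda}\ p^{-3/2}.
\]
Substituting $s=p(x)$ on both halves of $J$, and using (3.5) again, we obtain the assertion with
\[
b_{k,n}(s):=\frac{s^{3/2}}{2\pi\mathrm i}\sum_{x\in J:\ p(x)=s}\frac{W'(x)}{|p'(x)|}. \tag*{$\square$}
\]

The factor $y_{k,n}$ in Lemma 2 is what makes the next lemma applicable.

\head{Lemma 3.}
{\itshape Uniformly in $k\in\Z$ and in complex numbers $z_n$,
\[
\Bigl\|\sum_{1\le n\le T^2}z_n\,y_{k,n}\,e(tH_{k,n})\Bigr\|^2\ll T\log T\sum_{1\le n\le T^2}|z_n|^2.
\]}

\textbf{Proof.}
Let $n<n'\le T^2$. Testing the maximum which defines $H_{k,n'}$ at the point $x_{k,n}$, we find that
\[
H_{k,n'}-H_{k,n}\ge\left(\sqrt{n'}-\sqrt n\right)y_{k,n}\ge\frac{n'-n}{2T}\,y_{k,n}.
\]
Therefore
\[
y_{k,n}\,y_{k,n'}\int_T^{2T}e\bigl(t(H_{k,n'}-H_{k,n})\bigr)\dd t\ll\frac{T\,y_{k,n'}}{n'-n}\ll\frac T{n'-n}.
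\]
Multiplying out, we see that the square of the norm is
\[
\ll T\sum_n|z_n|^2+T\sum_{n<n'}\frac{|z_n|^2+|z_{n'}|^2}{n'-n}\ll T\log T\sum_n|z_n|^2. \tag*{$\square$}
\]

\head{4. Evaluation of the main terms.}
For $a_1t\le m\le a_2t$, the plane $x=m$ meets $t\B$ in a disc of radius $tf(m/t)$. Hence
\[
A_\B(t)=\pi t^2\sum_{m\in\Z}f^2(m/t)+E(t),\qquad E(t):=\sum_{a_1t\le m\le a_2t}D\bigl(tf(m/t)\bigr). \tag{4.1}
\]
The function $f^2$ is continuous, compactly supported and of bounded variation. Poisson's formula and an integration by parts give
\[
\pi t^2\sum_{m\in\Z}f^2(m/t)=\vol(\B)\,t^3-t^2\sum_{k=1}^\infty\frac1k\int_{a_1}^{a_2}(f^2)'(x)\sin(2\pi ktx)\dd x. \tag{4.2}
\]
By (3.2),
\[
(f^2)'(x)=\sum_{i=1}^2\ \sum_{j=2}^{N_i+1}d^*_{i,j}\,|x-a_i|^{j\alpha_i-1}+h(x),
\]
where $h$ is $C^1$ in the interior and, near $a_i$, is the sum of a smooth function and a power series in $|x-a_i|^{\alpha_i}$. So $h$ has bounded variation. It contributes $O(1/(kt))$ to the $k$-th integral, and thus $O(t)$ to (4.2).

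For the other terms we use the classical formula
\[
\int_0^\infty u^{\eta-1}\sin(2\pi ktu+\gamma)\dd u=(2\pi kt)^{-\eta}\,\Gamma(\eta)\sin\left(\gamma+\tfrac12\pi\eta\right)\qquad(0<\eta<1,\ \gamma\in\R),
\]
in which the range $u>a_2-a_1$ accounts for $O(1/(kt))$. Taking $u=x-a_1$ and $\gamma=2\pi kta_1$, we see that $(x-a_1)^{\eta-1}$ contributes $\F(-a_1t,\eta)\,t^{2-\eta}+O(t)$ to (4.2). Taking $u=a_2-x$ and $\gamma=-2\pi kta_2$, we see that $(a_2-x)^{\eta-1}$ contributes $-\F(a_2t,\eta)\,t^{2-\eta}+O(t)$. With $\eta=j\alpha_i$ these are the terms in the Theorem, and so
\[
\Delta_\B(t)=E(t)+O(t). \tag{4.3}
\]

\head{5. The remainder in mean-square.}
The function $\Delta_\B$ is bounded on $]0,4]$. By (4.3) it therefore suffices to prove that $\|E\|\ll T^{3/2+\ep}$ for all $T\ge2$. Let $T\le t\le2T$. Lemma 1 with $Y=T$, applied to each of the $O(T)$ discs, gives
\[
E(t)=\operatorname{Re}S(t)+O(T^{1+\ep}),\qquad S(t):=\sqrt t\sum_{1\le n\le T^2}c_n\,G_n(0), \tag{5.1}
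\]
where
\[
G_n(u):=\sum_{m\in\Z}\sqrt{f\Bigl(\frac{m+u}t\Bigr)}\ e\Bigl(\sqrt n\,t\,f\Bigl(\frac{m+u}t\Bigr)\Bigr).
\]
The function $G_n$ has period $1$, and its $k$-th Fourier coefficient is $I_{k,n}(t)$.

A crude truncation of its Fourier series is enough. For $|u|\le\frac12$, the H\"older continuity of $f$ gives $G_n(u)-G_n(0)\ll T^3|u|^{\alpha/2}$. The Fej\'er kernel of order $K$ has integral $1$ over this interval and lies between $0$ and $\min(K,K^{-1}u^{-2})$. So the $K$-th Fej\'er mean of $G_n$ at $0$ differs from $G_n(0)$ by $O(T^3K^{-\alpha/2})$. With $K:=\lceil T^{6/\alpha}\rceil$, this reads
\[
G_n(0)=\sum_{|k|<K}\Bigl(1-\frac{|k|}K\Bigr)I_{k,n}(t)+O(1).
\]
We insert this into (5.1) and apply Lemma 2. Since $\sum_n|c_n|\ll\sqrt T$ and $\log K\ll\log T$,
\[
S(t)=\sqrt t\sum_{|k|<K}\Bigl(1-\frac{|k|}K\Bigr)\int_0^\infty\frac{e(-ts)-1}{s^{3/2}}\,V_{k,s}(t)\dd s+O(T\log T), \tag{5.2}
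\]
where
\[
V_{k,s}(t):=\sum_{1\le n\le T^2}c_n\,b_{k,n}(s)\,e(tH_{k,n}),\qquad
c_n\,b_{k,n}(s)\ll\frac{r(n)}{(1+|k|)\sqrt n}\ y_{k,n}.
\]
By Lemma 3, uniformly in $s$,
\[
\|V_{k,s}\|\ll\frac{(TL\log T)^{1/2}}{1+|k|},\qquad L:=\sum_{1\le n\le T^2}\frac{r(n)^2}n\ll T^\ep.
\]
Finally, $e(-ts)-1\ll\min(1,Ts)$ and $\int_0^\infty\min(1,Ts)\,s^{-3/2}\dd s=4\sqrt T$. Minkowski's inequality, applied to (5.2), thus yields
\[
\|S\|\ll\sqrt T\cdot\log T\cdot\sqrt T\cdot(TL\log T)^{1/2}=T^{3/2}(\log T)^{3/2}L^{1/2}. \tag{5.3}
\]
With (5.1) this gives $\|E\|\ll T^{3/2+\ep}$, and the Theorem is proved. \eop

\head{6. Concluding remarks.}
1. Away from the poles only two derivatives of $f$ were used. So $C^4$ may be replaced by $C^2$ in the assumptions.

2. The pointwise bound $\Delta_\B(t)\ll t^{3/2+\ep}$, noted in [15], follows as well. Run Section 5 with $Y=\sqrt T$. The error in (5.1) becomes $O(T^{3/2+\ep})$, and $n$ is restricted to $n\le T$. The trivial estimate $V_{k,s}(t)\ll\sqrt T/(1+|k|)$ in (5.2) then gives $S(t)\ll T^{3/2}\log T$.

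3. The factor $T^\ep$ in the Theorem can be replaced by a power of the logarithm:
\[
\int_0^T\Delta_\B(t)^2\dd t\ll T^3(\log T)^5. \tag{6.1}
\]
For this we use the classical bound $\sum_{n\le X}r(n)^2\ll X\log X$ for $X\ge2$ (see [19]). It gives $L\ll(\log T)^2$, so that $\|S\|^2\ll T^3(\log T)^5$ by (5.3).

It remains to estimate the error in (5.1) in mean-square. Let $Q(R)$ be the error term of Lemma 1 for $Y=T$, and put $R_0:=2T\max f$. By Cauchy's inequality, the integral over $0\le R\le R_0$ of the square of the sum in (3.4) is
\[
\ll(1+|v|)^2\,\frac{|v|}T\sum_{0\le n\le(R_0+|v|)^2}r(n)^2\ll(1+|v|)^6\,T\log T.
\]
Minkowski's inequality in $v$, together with the error $O(\log T)$ from the Bessel function, now gives $\int_0^{R_0}Q(R)^2\dd R\ll T(\log T)^2$. For fixed $m$ and $x=m/t\in\,]a_1,a_2[$, the radius $R=tf(m/t)$ satisfies
\[
\frac{\mathrm dR}{\mathrm dt}=f(x)-xf'(x)\ge f(0)>0,
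\]
by concavity. So each of the $O(T)$ values of $m$ contributes $O(\sqrt T\log T)$ to $\|E-\operatorname{Re}S\|$, and (6.1) follows.

\bigskip
\begin{center}\textbf{References}\end{center}
{\small

[1] L.~Brandolini, L.~Colzani, B.~Gariboldi, G.~Gigante and G.~Travaglini, Discrepancy for convex bodies with isolated flat points. arXiv:1807.07059.

[2] J.~Bruna, A.~Nagel and S.~Wainger, Convex hypersurfaces and Fourier transforms. Ann.\ of Math.\ \textbf{127}, 333--365 (1988).

[3] F.~Chamizo, Lattice points in bodies of revolution. Acta Arith.\ \textbf{85}, 265--277 (1998).

[4] F.~Chamizo and C.~Pastor, Lattice points in bodies of revolution II. arXiv:1709.08593.

[5] H.~Cram\'er, \"Uber zwei S\"atze des Herrn G.H.~Hardy. Math.\ Z.\ \textbf{15}, 201--210 (1922).

[6] J.~Guo, A note on lattice points in model domains of finite type in $\R^d$. Arch.\ Math.\ (Basel) \textbf{108}, 45--53 (2017).

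[7] A.~Iosevich, E.~Sawyer and A.~Seeger, Mean square discrepancy bounds for the number of lattice points in large convex bodies. J.\ Anal.\ Math.\ \textbf{87}, 209--230 (2002).

[8] A.~Ivi\'c, E.~Kr\"atzel, M.~K\"uhleitner and W.G.~Nowak, Lattice points in large regions and related arithmetic functions: Recent developments in a very classic topic. In: Elementare und analytische Zahlentheorie, Franz Steiner Verlag 2006, pp.~89--128.

[9] V.~Jarn\'\i k, \"Uber die Mittelwerts\"atze der Gitterpunktlehre, V. \v Cas.\ mat.\ fys.\ \textbf{69}, 148--174 (1940).

[10] E.~Kr\"atzel, Lattice points. Berlin 1988.

[11] E.~Kr\"atzel, Lattice points in three-dimensional convex bodies with points of Gaussian curvature zero at the boundary. Monatsh.\ Math.\ \textbf{137}, 197--211 (2002).

[12] E.~Kr\"atzel and W.G.~Nowak, The lattice discrepancy of certain three-dimensional bodies. arXiv:1003.5764.

[13] W.~M\"uller, On the average order of the lattice rest of a convex body. Acta Arith.\ \textbf{80}, 89--100 (1997).

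[14] W.G.~Nowak, On the average order of the lattice rest of a convex planar domain. Math.\ Proc.\ Cambridge Philos.\ Soc.\ \textbf{98}, 1--4 (1985).

[15] W.G.~Nowak, A mean-square bound for the lattice discrepancy of bodies of rotation with flat points on the boundary. Acta Arith.\ \textbf{127}, 285--299 (2007); arXiv:math/0606276.

[16] W.G.~Nowak, On the lattice discrepancy of bodies of rotation with boundary points of curvature zero. Arch.\ Math.\ (Basel) \textbf{90}, 181--192 (2008).

[17] M.~Peter, Lattice points in convex bodies with planar points on the boundary. Monatsh.\ Math.\ \textbf{135}, 37--57 (2002).

[18] G.N.~Watson, A treatise on the theory of Bessel functions. 2nd ed., Cambridge 1944.

[19] B.M.~Wilson, Proofs of some formulae enunciated by Ramanujan. Proc.\ London Math.\ Soc.\ (2) \textbf{21}, 235--255 (1922).

}

\end{document}
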